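\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}

\title[The profile of the edge]{The profile of the edge: Sharp Gaussian laws\\ for phase transitions in conic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

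\begin{document}

\begin{abstract}
Amelunxen, Lotz, McCoy, and Tropp located the phase transitions of many random convex programs by proving that the intrinsic volumes of a convex cone concentrate around the statistical dimension $\delta$. This paper determines the profile of the transition for every cone, with an error of optimal order.

Let $\sigma^2$ be the variance of the intrinsic volumes, and put $x=(k-\delta)/\sigma$. The main technical result states that, once $\sigma$ exceeds a universal constant, the $k$th intrinsic volume equals the Gaussian weight $e^{-x^2/2}/(\sigma\sqrt{2\pi})$ up to a factor $\exp(O((1+|x|^3)/\sigma))$, throughout the range $|x|\le c\sigma$. It follows that the probability that two randomly oriented cones share a ray obeys a Berry--Esseen bound of order $1/\sigma$ and a Cram\'er-type relative error bound. In particular, the $50\%$ point of the transition lies within a universal constant of the statistical dimension. We also prove a Bennett inequality whose variance parameter is at most $\frac32\sigma^2$.
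\end{abstract}

\maketitle

\section{Motivation}

Many convex programs with random data pass abruptly from failure to success as the number of constraints grows. Amelunxen, Lotz, McCoy, and Tropp~\cite{ALMT} traced this behavior to a concentration phenomenon in conic geometry. Their theory confines the transition to a window. This paper describes what happens inside that window and far into its tails.

\subsection{Vignette: The $50\%$ success curve}

Suppose that we try to recover $x_0\in\R^d$ from $m$ Gaussian measurements by minimizing a convex function $f$ over all vectors consistent with the data. Let $\delta$ be the statistical dimension of the descent cone of $f$ at $x_0$. By~\cite[Thm.~II]{ALMT}, the probability of success rises from $1\%$ to $99\%$ somewhere in the interval $|m-\delta|\le 7\sqrt d$. The experiments in that paper show far more precision. For three cone programs in dimension $396$, for example, the observed $50\%$ point is within one constraint of $\delta$. This raises three questions.

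\begin{itemize}
\item \textbf{What is the probability of success inside the window?} How accurate is a Gaussian prediction for a given cone in a given dimension?
\item \textbf{How close is the $50\%$ point to $\delta$?} Can the gap grow with the dimension?
\item \textbf{How rare is failure beyond the window?} Does the Gaussian prediction remain accurate in relative terms?
\end{itemize}

\noindent
We answer each question up to universal constants. Section~\ref{sec:related} reviews what was known.

\subsection{Notation}

The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|X\|_r:=(\E|X|^r)^{1/r}$. The Jacobian of a vector field $w$ is $\nabla w$, and $\partial_a$ is the derivative along a vector $a$. The vectors $g,g'$ are independent and standard normal in $\R^d$. Functions on $\R^d$ are evaluated at $g$ when they appear inside an expectation or an $L^r$ norm. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $U$ is a uniformly random orthogonal matrix. We write $\Pi_C$ for the Euclidean projection onto a closed convex cone $C$ and $C^\circ$ for the polar cone. \emph{All constants implied by $O(\cdot)$, $\lesssim$, and $\asymp$ are universal.}

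\section{Conic geometry and the profile of a phase transition}

Section~\ref{sec:background} recalls the background. Sections~\ref{sec:thm1}--\ref{sec:inverse} present the results, and Section~\ref{sec:contrib} summarizes them.

\subsection{The kinematic formula for cones}\label{sec:background}

For a polyhedral cone $C\subset\R^d$, the \emph{intrinsic volume} $v_k(C)$ is the probability that $\Pi_C(g)$ falls in the relative interior of a $k$-dimensional face. These functionals extend continuously to all closed convex cones, among which the polyhedral ones are dense~\cite[Sec.~8]{MT}. Let $V_C$ be a random variable with $\Prob\{V_C=k\}=v_k(C)$, and define
\[
\delta(C):=\E V_C,\qquad \sigma^2(C):=\Var V_C,\qquad t_k(C):=\Prob\{V_C\ge k\}.
\]

\begin{fact}[Intrinsic volumes; {\cite[Fact~5.5]{ALMT}, \cite[Props.~4.3, 4.4, 4.6]{MT}}]\label{fact:iv}
Let $C,K\subset\R^d$ be closed convex cones. Then $V_{C^\circ}$ has the law of $d-V_C$, and $V_{C\times K}$ has the law of an independent sum $V_C+V_K$. We have $\sigma(C)>0$ unless $C$ is a subspace. Moreover,
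\[
\delta(C)=\E|\Pi_C(g)|^2,\qquad \sigma^2(C)=\Var|\Pi_C(g)|^2-2\delta(C),\qquad \E e^{\theta V_C}=\E e^{\xi|\Pi_C(g)|^2},
\]
where $\theta\in\R$ and $\xi=\frac12(1-e^{-2\theta})$.
\end{fact}

\begin{fact}[Kinematic formula; {\cite[Prop.~5.9, Fact~5.10]{ALMT}}]\label{fact:kin}
Let $C,K\subset\R^d$ be closed convex cones, not both subspaces. The probability $\pi(C,K):=\Prob\{C\cap UK\ne\{0\}\}$ satisfies
\[
\pi(C,K)=2\sum\nolimits_{j\ge0}v_{d+1+2j}(C\times K)
\quad\text{and}\quad
t_{d+1}(C\times K)\le\pi(C,K)\le t_d(C\times K).
\]
\end{fact}

\subsection{The Gaussian kinematic formula}\label{sec:thm1}

The approximate kinematic formula~\cite[Thm.~I]{ALMT} states that $\pi(C,K)$ is within $\eta$ of zero or one when $\delta(C)+\delta(K)$ differs from $d$ by at least $\sqrt{8d\log(4/\eta)}$. Our first result evaluates this probability.

\begin{bigthm}[Gaussian kinematic formula]\label{thm:kin}
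There are universal constants $c,\sigma_0>0$ with the following property. Let $C,K\subset\R^d$ be closed convex cones, not both subspaces, and set
\[
\sigma^2:=\sigma^2(C)+\sigma^2(K),\qquad z:=\frac{\delta(C)+\delta(K)-d}{\sigma}.
\]
Then
\begin{equation}\label{eq:BE}
\pi(C,K)=\Phi(z)+O(1/\sigma).
\end{equation}
If $\sigma\ge\sigma_0$ and $|z|\le c\sigma$, then
\begin{equation}\label{eq:cramer}
\left|\log\frac{\pi(C,K)}{\Phi(z)}\right|+\left|\log\frac{1-\pi(C,K)}{1-\Phi(z)}\right|\lesssim\frac{1+|z|^3}{\sigma}.
\end{equation}
\end{bigthm}

\noindent
The proof appears in Section~\ref{sec:kin}, where we also show that both error terms and the range of $z$ have optimal order. The theorem locates every quantile of the transition.

\begin{corollary}[Thresholds with bounded error]\label{cor:thresh}
For each $\eta\in(0,1)$, there is a number $c_\eta$, depending only on $\eta$, such that the cones in Theorem~\ref{thm:kin} satisfy
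\begin{align*}
\delta(C)+\delta(K)\le d+\sigma\,\Phi^{-1}(\eta)-c_\eta&\quad\Longrightarrow\quad\pi(C,K)\le\eta;\\
\delta(C)+\delta(K)\ge d+\sigma\,\Phi^{-1}(\eta)+c_\eta&\quad\Longrightarrow\quad\pi(C,K)\ge\eta.
\end{align*}
\end{corollary}

\subsection{Gaussian approximation and concentration of intrinsic volumes}

Theorem~\ref{thm:kin} rests on an estimate for the individual intrinsic volumes, which is the main technical result of the paper.

\begin{bigthm}[Intrinsic volumes are Gaussian]\label{thm:local}
There are universal constants $c,\sigma_0>0$ with the following property. Let $C$ be a closed convex cone that is not a subspace. Write $\delta=\delta(C)$, $\sigma=\sigma(C)$, and $x_k=(k-\delta)/\sigma$ for $k\in\mathbb{Z}$. If $\sigma\ge\sigma_0$ and $|x_k|\le c\sigma$, then
\begin{equation}\label{eq:local}
v_k(C)=\frac{\varphi(x_k)}{\sigma}\exp\left(O\left(\frac{1+|x_k|^3}{\sigma}\right)\right).
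\end{equation}
With no restriction on $\sigma$,
\begin{equation}\label{eq:tv}
\sup_k\big|\sigma v_k(C)-\varphi(x_k)\big|\lesssim\frac1\sigma
\quad\text{and}\quad
\sum_k\Big|v_k(C)-\frac{\varphi(x_k)}{\sigma}\Big|\lesssim\frac1\sigma .
\end{equation}
\end{bigthm}

\noindent
Thus the intrinsic volumes of an arbitrary cone satisfy the same estimate as a sum of independent, identically distributed, bounded lattice variables. The next result has explicit constants, and it covers the remaining range.

\begin{bigthm}[Concentration on the scale of the variance]\label{thm:bennett}
Let $C\subset\R^d$ be a closed convex cone, and define $\mu:=|\E\,\Pi_C(g)|^2$. For all $\theta\in\R$ and $\lambda>0$,
\begin{gather}
\log\E e^{\theta(V_C-\delta(C))}\le\frac\mu2\big(e^{2|\theta|}-2|\theta|-1\big),\label{eq:mgf}\\
\Prob\{|V_C-\delta(C)|\ge\lambda\}\le2\exp\left(\frac{-\lambda^2/4}{\mu+\lambda/3}\right).\label{eq:tail}
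\end{gather}
\end{bigthm}

\begin{remark}[Prior work]
McCoy \& Tropp~\cite[Sec.~4]{MT} proved two-sided bounds of this form with $\min\{\delta,d-\delta\}$ in place of $\mu$, improving~\cite[Thm.~6.1]{ALMT}. By Lemma~\ref{lem:var} below, $\mu\le\delta(d-\delta)/d$, and $2\mu$ lies between $\sigma^2$ and $\frac32\sigma^2$. In contrast, $\min\{\delta,d-\delta\}$ can exceed $\sigma^2$ by an arbitrarily large factor.
\end{remark}

\subsection{Regularized linear inverse problems}\label{sec:inverse}

Return to the vignette, and let $C$ be the closure of the descent cone. Recovery succeeds exactly when the descent cone meets the null space of the measurement matrix trivially, and passing to the closure does not change the probability~\cite[Fact~2.8, Sec.~7.2]{ALMT}. For $m\le d$, the null space is a uniformly random subspace of dimension $d-m$. Unless $C$ is a subspace, Theorem~\ref{thm:kin} gives
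\[
\Prob\{\text{success}\}=\Phi\left(\frac{m-\delta(C)}{\sigma(C)}\right)+O\left(\frac1{\sigma(C)}\right).
\]
By Corollary~\ref{cor:thresh}, \emph{the $50\%$ point is within $c_{1/2}$ measurements of the statistical dimension, for every regularizer in every dimension.} Demixing problems are handled in the same way through~\cite[Fact~2.12]{ALMT}.

\subsection{Contributions}\label{sec:contrib}

\begin{itemize}
\item We construct an exact Stein kernel for the intrinsic volumes, and we show that it is nearly constant. (Propositions~\ref{prop:kernel} and~\ref{prop:flat})
\item We deduce local, Berry--Esseen, and Cram\'er-type estimates of optimal order for all cones. Earlier Gaussian approximations were qualitative or had logarithmic rates. (Theorems~\ref{thm:kin} and~\ref{thm:local})
\item We prove a Bennett inequality on the scale of the true variance. (Theorem~\ref{thm:bennett})
\end{itemize}

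\noindent
We have not computed the universal constants in Theorems~\ref{thm:kin} and~\ref{thm:local}. In particular, the best value of $c_{1/2}$ remains open.

\section{Concentration on the scale of the variance}

This section proves Theorem~\ref{thm:bennett}. Fix a closed convex cone $C\subset\R^d$ with parameters $\delta$ and $\sigma$, and write
\[
p:=\Pi_C,\qquad q:=\Pi_{C^\circ},\qquad b:=\E p,\qquad \mu=|b|^2,\qquad A:=\E\nabla p .
\]
We use the standard properties of these projections: $p(x)+q(x)=x$ and $\ip{p(x)}{q(x)}=0$; $\nabla|p|^2=2p$; and $p$ is $1$-Lipschitz, with a symmetric Jacobian that satisfies $0\preceq\nabla p\preceq I$ almost everywhere.

\begin{lemma}[Comparison of scales]\label{lem:var}
We have $\frac12\sigma^2\le\mu\le\frac34\sigma^2$ and $\mu\le\delta(d-\delta)/d$. Furthermore, $\E|p(g)-Ag|^2=\tr(A-A^2)\le2\mu$.
\end{lemma}

\noindent
The bound $\sigma^2\le2\mu$ is from~\cite[Thm.~4.1]{GNP}. The reverse comparison and the estimate for the linear approximation $Ag$ are due to Kabluchko~\cite{Kab}. Appendix~\ref{app:var} contains a short proof.

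\begin{proof}[Proof of Theorem~\ref{thm:bennett}]
Polarity replaces $V_C-\delta$ by its negative and $b$ by $-b$, so we may assume $\theta>0$. Put $\xi=\frac12(1-e^{-2\theta})\in(0,\frac12)$. For $0<s\le1$, define
\[
f_s(x):=\E|p(x+\sqrt s\,g)|^2,\qquad p_s(x):=\E\,p(x+\sqrt s\,g),\qquad A_s:=\nabla p_s .
\]
Both $f_s$ and $p_s$ are annihilated by $\partial_s-\frac12\Delta$. Also, $\nabla f_s=2p_s$ and $0\preceq A_s\preceq I$. Since $\sqrt s\,A_s(x)=\E[p(x+\sqrt s\,g)g^T]$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
f_s-|p_s|^2\ge s|A_s|^2 .
\end{equation}
Introduce the nonnegative functions
\[
\kappa(s):=\frac{\xi}{1-2\xi s},\qquad\beta(s):=\frac1s\int_0^s\kappa,\qquad\alpha:=\kappa-\beta,
\]
which satisfy $\kappa'=2\kappa^2$ and $\beta'=\alpha/s$. For $\Psi_s:=\alpha|p_s|^2+\beta f_s$, the bound~\eqref{eq:bessel} yields
\[
(\partial_s-\tfrac12\Delta)\Psi_s=\kappa'|p_s|^2+\frac\alpha s\big(f_s-|p_s|^2-s|A_s|^2\big)\ge2\kappa^2|p_s|^2 .
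\]
On the other hand, $\frac12|\nabla\Psi_s|^2=2|\alpha A_sp_s+\beta p_s|^2\le2\kappa^2|p_s|^2$. Let $(W_t)$ be a standard Brownian motion in $\R^d$. By It\^o's formula, $\exp\Psi_{1-t}(W_t)$ is a positive local supermartingale on $[0,1)$. It converges to $\exp(\xi|p(W_1)|^2)$ as $t\to1$. Fact~\ref{fact:iv} and Fatou's lemma now give
\[
\log\E e^{\theta V_C}\le\Psi_1(0)=\alpha(1)\mu+\beta(1)\delta .
\]
Since $\beta(1)=\theta$ and $\kappa(1)=\frac12(e^{2\theta}-1)$, this is~\eqref{eq:mgf}. The bound~\eqref{eq:tail} follows from Chernoff's method and the inequality $(1+y)\log(1+y)-y\ge y^2/(2+2y/3)$ for $y\ge0$.
\end{proof}

\section{A Stein kernel for the intrinsic volumes}\label{sec:kernel}

In this section, $C$ is polyhedral. Outside finitely many hyperplanes, $P:=\nabla p$ is the orthogonal projector onto the span of the face whose relative interior contains $p(x)$. Put $Q:=I-P$ and $V:=\tr P$. Then $p=Px$, $q=Qx$, and $V(g)$ has the law of $V_C$. Although $V$ is discontinuous, we can integrate by parts against its level sets. Section~\ref{sec:flux} explains how, Section~\ref{sec:construct} constructs the kernel, and Section~\ref{sec:moments} bounds its ingredients.

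\subsection{Divergence-free fields}\label{sec:flux}

Call a function \emph{tame} if it is locally Lipschitz and if it and its gradient grow at most polynomially. A bounded vector field $X$ with zero distributional divergence satisfies
\begin{equation}\label{eq:ibp}
\E\big[F\,\ip{g}{X}\big]=\E\ip{\nabla F}{X}\quad\text{for every tame $F$.}
\end{equation}
For each integer $k\ge0$, define the matrix field
\[
N_k:=\one_{\{V\ge k\}}I-\one_{\{V=k\}}P .
\]

\begin{lemma}[Two divergence-free fields]\label{lem:piola}
For each constant vector $a$ and constant matrix $M$, the fields $N_ka$ and $N_k\big(\tr(MP)\,a-MPa\big)$ have zero distributional divergence.
\end{lemma}

\begin{proof}
If $J$ is the Jacobian of a Lipschitz map of $\R^d$, then $\adj(J)\,a$ is divergence free. For smooth maps, this is Piola's identity~\cite[Sec.~8.1.4]{Evans}, and the Lipschitz case follows by mollification and bounded convergence. Apply this fact to $x\mapsto q(x)+\zeta p(x)+\varepsilon Mp(x)$ with $\zeta\ne0$. The Jacobian is $J_0+\varepsilon MP$, where $J_0=Q+\zeta P$. We have $\adj J_0=\zeta^VQ+\zeta^{V-1}P$ and $PJ_0^{-1}=P/\zeta$. Therefore,
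\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\adj(J_0+\varepsilon MP)=\adj(J_0)\big(\tr(J_0^{-1}MP)I-MPJ_0^{-1}\big)=\zeta^{-1}\adj(J_0)\big(\tr(MP)I-MP\big).
\]
The coefficient of $\zeta^j$ in $\adj J_0$ is $\one_{\{V=j\}}Q+\one_{\{V=j+1\}}P$, and the sum of these coefficients over $j\ge k$ is $N_k$. Comparing coefficients of $\varepsilon$ and $\zeta$ proves both claims.
\end{proof}

For a tame vector field $w$, define
\[
\D w:=\ip xw-\tr\nabla w\quad\text{and}\quad\D_Pw:=\ip pw-\tr(P\nabla w).
\]
Gaussian integration by parts gives $\E\,\D w=0$. Let $e_1,\dots,e_d$ be the standard basis. Use~\eqref{eq:ibp} with $F=w_i$ and $X=N_ke_i$, and sum over $i$. We obtain the \emph{flux identity}
\begin{equation}\label{eq:flux}
\E[\D w;\,V\ge k]=\E[\D_Pw;\,V=k].
\end{equation}
For a tame scalar function $F$, we also have the product rules
\begin{equation}\label{eq:product}
\D(Fw)=F\,\D w-\ip{\nabla F}{w}\quad\text{and}\quad\D_P(Fw)=F\,\D_Pw-\ip{\nabla F}{Pw}.
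\end{equation}

\subsection{Construction of the kernel}\label{sec:construct}

For $0\le\rho<1$, write $s=\sqrt{1-\rho^2}$ and $x_\rho=\rho x+sg'$. Let $\E'$ denote expectation over $g'$. Define
\[
\bar q(x):=\int_0^1\E'q(x_\rho)\,d\rho\quad\text{and}\quad B(x):=\nabla\bar q(x)=\int_0^1\rho\,\E'Q(x_\rho)\,d\rho .
\]
Differentiating the Gaussian density shows that $B$ has a bounded, continuous derivative:
\begin{equation}\label{eq:dB}
\partial_aB(x)=\int_0^1\frac{\rho^2}{s}\,\E'\big[\ip{g'}{a}\,Q(x_\rho)\big]\,d\rho .
\end{equation}
Since $B$ is a symmetric Jacobian, the tensor $\partial_lB_{ij}$ is symmetric in all three indices. The Ornstein--Uhlenbeck equation reads $(1+x\cdot\nabla-\Delta)\,\E'q(x_\rho)=\partial_\rho[\rho\,\E'q(x_\rho)]$. Integrating over $\rho$ gives $\bar q+Bx-\Delta\bar q=q$. Equivalently,
\begin{equation}\label{eq:resolvent}
\ip{x}{Ba}-\tr(\partial_aB)=\ip{q-\bar q}{a}\quad\text{for all $a\in\R^d$.}
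\end{equation}
Define two scalar functions and two vector fields:
\[
S:=-4\ip{p}{\bar q},\qquad T:=\tfrac12S+2\tr(BP),\qquad w:=Bp,\qquad\ip ua:=\tr(P\,\partial_aB).
\]
From now on, $w$ denotes this particular field. The functions $S$ and $w$ are tame, and $\nabla S=-4(P\bar q+w)$.

\begin{proposition}[Stein kernel]\label{prop:kernel}
For each integer $k\ge0$,
\begin{equation}\label{eq:stein}
\E[V-\delta;\,V\ge k]=\E[T;\,V=k].
\end{equation}
Moreover, $T=S-2\D w\ge\frac12S$ and $\E S=\E T=\sigma^2$. Finally,
\begin{equation}\label{eq:second}
\E\big[(\D w)\,\ip{g}{N_kb}\big]=\E\big[\ip{P\bar q+2Pw}{b};\,V=k\big]-\E\big[\ip{w+u}{b};\,V\ge k\big].
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:resolvent}, the gradient of $\D\bar q$ is $q$. Since $\D\bar q$ has mean zero, $2\D\bar q=|q|^2-(d-\delta)$. Directly, $\D q=|q|^2-(d-V)$ and $\D_Pq=0$. Hence
\[
\D(q-2\bar q)=V-\delta\quad\text{and}\quad\D_P(q-2\bar q)=T,
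\]
so~\eqref{eq:stein} is an instance of~\eqref{eq:flux}. Summing~\eqref{eq:stein} over $k\ge0$ gives $\E T=\sigma^2$.

Next, $\nabla w=BP+\partial_pB$. Using~\eqref{eq:resolvent} with $a=p$, we find that
\begin{equation}\label{eq:Dw}
\D w=\tfrac14S-\tr(BP).
\end{equation}
Thus $T=S-2\D w$, and $\E S=\E T$. The bound $T\ge\frac12S$ holds because $B$ and $P$ are positive semidefinite.

To prove~\eqref{eq:second}, apply~\eqref{eq:ibp} with $F=B_{ij}$ and the second field of Lemma~\ref{lem:piola}, where $M=e_ie_j^T$ and $a=b$. Sum over $i,j$, and use the symmetry of $\partial_lB_{ij}$:
\[
\E\big[\tr(BP)\ip{g}{N_kb}\big]=\E\big[\ip{g}{N_kBPb}+\tr(P\,\partial_{N_kb}B)-\tr(N_k\,\partial_{Pb}B)\big].
\]
Insert the definition of $N_k$. The two trace terms carrying $\one_{\{V=k\}}$ cancel. By~\eqref{eq:resolvent} with $a=Pb$, the right-hand side equals
\[
\E[\ip{u-P\bar q}{b};\,V\ge k]-\E[\ip{Pw}{b};\,V=k].
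\]
Meanwhile,~\eqref{eq:ibp} gives $\E[\frac14S\ip{g}{N_kb}]=-\E\ip{P\bar q+w}{N_kb}$. Subtract these identities, and use~\eqref{eq:Dw}.
\end{proof}

\subsection{Moment bounds}\label{sec:moments}

The vectors $p$ and $q$ can be much longer than $\sigma$. Nevertheless, all the quantities we need are controlled by $\sigma$ alone. We use one standard inequality.

\begin{fact}[Gaussian Poincar\'e inequality in $L^r$; {\cite[Thm.~2.2]{Pis}}]\label{fact:poincare}
If $F$ is tame and $r\ge1$, then $\|F-\E F\|_r\lesssim\sqrt r\,\|\nabla F\|_r$.
\end{fact}

\begin{lemma}[The projector is nearly constant]\label{lem:proj}
Let $r\ge1$, and let $h=\alpha g+\beta g'$ for numbers $|\alpha|,|\beta|\le1$. Then
\[
\|P(g)-A\|_r+\|(P(g)-A)h\|_r\lesssim\sigma+\sqrt r .
\]
\end{lemma}

\noindent
The proof appears in Appendix~\ref{app:proj}.

\begin{lemma}[Moments]\label{lem:moments}
Put $R:=\D_Pw$. For $r\ge1$,
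\begin{gather*}
\|w\|_r+\|u\|_r+\|P\bar q\|_r+\|\nabla S\|_r\lesssim\sigma+\sqrt r,\\
\|S-\sigma^2\|_r\lesssim\sigma\sqrt r+r,\qquad\|T\|_r+\|R\|_r\lesssim\sigma^2+r .
\end{gather*}
\end{lemma}

\begin{proof}
Write $Q_\rho=Q(x_\rho)$ and $L=P(x)-P(x_\rho)$. Then $Q_\rho P=Q_\rho L$ and $PQ_\rho=PL$. The definitions, the formula~\eqref{eq:dB}, and the symmetry of $\partial_lB_{ij}$ give
\begin{align*}
w&=\int_0^1\rho\,\E'[Q_\rho Lx]\,d\rho, & \ip pw&=\int_0^1\rho\,\E'|Q_\rho Lx|^2\,d\rho,\\
u&=\int_0^1\frac{\rho^2}s\,\E'[Q_\rho Lg']\,d\rho, & \ip pu&=\int_0^1\frac{\rho^2}s\,\E'\ip{Q_\rho Lx}{Q_\rho Lg'}\,d\rho,\\
P\bar q&=\int_0^1\E'[PLx_\rho]\,d\rho, & \tr(BP)&=\int_0^1\rho\,\E'|Q_\rho L|^2\,d\rho .
\end{align*}
Take $x=g$, and write $L=(P(x)-A)-(P(x_\rho)-A)$. Any two of $x,x_\rho,g'$ are jointly Gaussian standard vectors whose cross-covariance is a multiple of $I$. Lemma~\ref{lem:proj} therefore bounds the $L^r$ norms of $L$, $Lx$, $Lx_\rho$, and $Lg'$ by $O(\sigma+\sqrt r)$, uniformly in $\rho$. The weights are integrable. By the inequalities of Minkowski, Jensen, and Cauchy--Schwarz, the three vectors on the left have $L^r$ norm $O(\sigma+\sqrt r)$, and the three scalars on the right have $L^r$ norm $O(\sigma^2+r)$. To finish, recall that $\nabla S=-4(P\bar q+w)$, apply Fact~\ref{fact:poincare} to $S$, and note that $R=\ip pw-\tr(BP)-\ip pu$.
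\end{proof}

\section{The intrinsic volumes are Gaussian}

This section proves Theorem~\ref{thm:local}. Until the last step, $C$ is polyhedral and $\sigma\ge\sigma_0$, where $\sigma_0$ is a large universal constant. We abbreviate $v_k=v_k(C)$ and $t_k=t_k(C)$.

\subsection{Outline of the proof}

Define $G_k:=\E[V-\delta;\,V\ge k]$ and, when $v_k>0$, $\tau_k:=\E[T\mid V=k]$. The identity~\eqref{eq:stein} says that
\begin{equation}\label{eq:recursion}
v_k=\frac{G_k}{\tau_k}\quad\text{and}\quad G_{k+1}=G_k\Big(1-\frac{k-\delta}{\tau_k}\Big).
\end{equation}
This is a discrete form of the differential equation for the Gaussian density, with $\tau_k$ in the role of the variance. We first show that $\tau_k\asymp\sigma^2$, and then that $\tau_k=\sigma^2+O(\sigma(1+|x_k|))$. Solving the recursion completes the proof.

We pass from moments to conditional moments by H\"older's inequality. For $j,r\ge1$ and an event $\mathcal E$,
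\begin{equation}\label{eq:cond}
\Prob(\mathcal E)\ge e^{-r}\quad\Longrightarrow\quad\E\big[|X|^j\mid\mathcal E\big]^{1/j}\le e\,\|X\|_{jr}.
\end{equation}

\subsection{Rough bounds}

Put $k_0:=\lceil\delta\rceil$ and $\Gamma:=G_{k_0}=\frac12\E|V-\delta|$. The bound~\eqref{eq:mgf} with $\theta=\pm1/\sigma$ and Lemma~\ref{lem:var} give $\E(V-\delta)^4\lesssim\sigma^4$. By H\"older's inequality, $\Gamma\asymp\sigma$.

\begin{lemma}[Rough bounds]\label{lem:rough}
There is a universal $c_0>0$ such that the following holds when $0\le x_k\le2c_0\sigma$. With $\lambda:=1+x_k$ and $\ell:=\log\sigma+\lambda^2$,
\[
\tau_k\asymp\sigma^2,\qquad\log\frac e{v_k}\lesssim\ell,\qquad\log\frac e{t_k}\lesssim\lambda^2,\qquad t_k\lesssim\frac{\sigma v_k}\lambda .
\]
\end{lemma}

\begin{proof}
We show by induction that $G_k\ge\Gamma e^{-4x_k^2}$. This is clear for $k=k_0$, so assume it for some $k$ in the stated range. Cauchy--Schwarz gives
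\[
G_k\le\|T\|_2\sqrt{v_k}\lesssim\sigma^2\sqrt{v_k}\quad\text{and}\quad G_k\le\sigma\sqrt{t_k}.
\]
The two logarithmic bounds follow, with constants that do not depend on $c_0$. By~\eqref{eq:cond} and Lemma~\ref{lem:moments}, $\E[\,|S-\sigma^2|\mid V=k]\lesssim\sigma\sqrt\ell+\ell$. Hence this expectation is at most $\sigma^2/2$ when $c_0$ is small and $\sigma_0$ is large. Since $T\ge S/2$, we obtain $\tau_k\ge\sigma^2/4$. Likewise, $\tau_k\lesssim\sigma^2+\ell\lesssim\sigma^2$. For $c_0\le1/16$, we have
\begin{equation}\label{eq:half}
0\le(k-\delta)/\tau_k\le4x_k/\sigma\le1/2 .
\end{equation}
Then~\eqref{eq:recursion} gives $G_{k+1}/G_k\ge e^{-8x_k/\sigma}\ge e^{-4(x_{k+1}^2-x_k^2)}$, which closes the induction.

Finally, $G_k/t_k=\E[V-\delta\mid V\ge k]$ is at least $\sigma x_k$. It is also nondecreasing in $k$, so it is at least $\Gamma$. Therefore, $\sigma\lambda t_k\lesssim G_k=\tau_kv_k\lesssim\sigma^2v_k$.
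\end{proof}

\subsection{The kernel is nearly constant}

Conditioning on $\{V=k\}$ through~\eqref{eq:cond} costs a factor $\sqrt{\log\sigma}$. To remove this loss, we integrate by parts in the direction $b$, which trades the event $\{V=k\}$ for the larger event $\{V\ge k\}$.

\begin{proposition}[Pointwise control of the kernel]\label{prop:flat}
If $0\le x_k\le c_0\sigma$, then $|\tau_k-\sigma^2|\lesssim\sigma(1+x_k)$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:rough}, and note that $\lambda\lesssim\sigma$, $\ell\lesssim\sigma^2$, and $|b|^2=\mu\asymp\sigma^2$. Introduce the centered variables
\[
X_0:=S-\sigma^2,\qquad X_1:=\ip bx,\qquad X_2:=\ip bp-\mu .
\]
The last two are $|b|$-Lipschitz, so all three have $L^r$ norm $O(\sigma\sqrt r+r)$. Combine~\eqref{eq:cond} with Lemmas~\ref{lem:moments} and~\ref{lem:rough} to obtain the following bounds on conditional $L^3$ norms, valid for $0\le x_k\le2c_0\sigma$.
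\begin{itemize}
\item Given $\{V=k\}$ or $\{V\ge k\}$, the norms of $w,u,P\bar q,\nabla S$ are $O(\sigma)$, and the norm of $R$ is $O(\sigma^2)$.
\item The norm of each $X_i$ is $O(\sigma\lambda)$ given $\{V\ge k\}$, and it is $O(\sigma\sqrt\ell)$ given $\{V=k\}$.
\end{itemize}

\emph{Step 1: The smooth terms.} Let $H:=X_0^2+X_1^2+X_2^2$. Since $\D b=X_1$ and $\D_Pb=\mu+X_2$, the flux identity~\eqref{eq:flux} for the field $Hb$ reads
\[
\mu\,\E[H;\,V=k]=\E\big[HX_1-\ip{\nabla H}{b};\,V\ge k\big]-\E\big[HX_2-\ip{\nabla H}{Pb};\,V=k\big].
\]
We have $|\nabla H|\lesssim\sqrt H\,(|\nabla S|+\sigma)$, so the right-hand side is $O(\sigma^3\lambda^3t_k+\sigma^3\ell^{3/2}v_k)$. Now $t_k\lesssim\sigma v_k/\lambda$ and $\ell^{3/2}\lesssim\sigma\lambda^2$. Therefore,
\begin{equation}\label{eq:H}
\E[H\mid V=k]\lesssim\sigma^2\lambda^2\quad\text{for $0\le x_k\le2c_0\sigma$.}
\end{equation}
In particular, $\E[S\mid V=k]=\sigma^2+O(\sigma\lambda)$. Because $T=S-2\D w$, it remains to prove that
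\begin{equation}\label{eq:goal}
\big|\E[\D w;\,V=k]\big|\lesssim\sigma\lambda v_k .
\end{equation}

\emph{Step 2: The discontinuous term.} Assume that $x_k\le c_0\sigma$, so that Lemma~\ref{lem:rough} and~\eqref{eq:H} also apply to $k+1$. In particular, $v_{k+1}\asymp G_{k+1}/\sigma^2\le G_k/\sigma^2\asymp v_k$. The right-hand side of~\eqref{eq:second} is $O(\sigma^2t_k)=O(\sigma^3v_k)$, while
\[
\ip{g}{N_kb}=X_1\one_{\{V\ge k\}}-(\mu+X_2)\one_{\{V=k\}}.
\]
Thus,
\begin{equation}\label{eq:cross}
\mu\,\E[\D w;\,V=k]=\E[X_1\D w;\,V\ge k]-\E[X_2\D w;\,V=k]+O(\sigma^3v_k).
\end{equation}
Let $X\in\{X_1,X_2\}$ and $j\in\{k,k+1\}$. The flux identity for the field $Xw$ and the rules~\eqref{eq:product} give
\[
\E[X\D w;\,V\ge j]=\E\big[XR-\ip{\nabla X}{Pw};\,V=j\big]+\E\big[\ip{\nabla X}{w};\,V\ge j\big].
\]
By Cauchy--Schwarz and~\eqref{eq:H}, this quantity is $O(\sigma^3\lambda v_j+\sigma^2t_j)=O(\sigma^3\lambda v_k)$. Since $\one_{\{V=k\}}=\one_{\{V\ge k\}}-\one_{\{V\ge k+1\}}$, both expectations on the right-hand side of~\eqref{eq:cross} are $O(\sigma^3\lambda v_k)$. Divide by $\mu$ to reach~\eqref{eq:goal}.
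\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $0\le x_k\le c_0\sigma$. For $k_0\le j<k$, Proposition~\ref{prop:flat}, Lemma~\ref{lem:rough}, and~\eqref{eq:half} give
\[
\log\Big(1-\frac{j-\delta}{\tau_j}\Big)=-\frac{x_j}\sigma+O\Big(\frac{x_k(1+x_k)}{\sigma^2}\Big).
\]
There are at most $\sigma x_k$ such indices, and $\sum_jx_j/\sigma=\frac12x_k^2+O((1+x_k)/\sigma)$. In addition, $\log(\tau_k/\sigma^2)=O((1+x_k)/\sigma)$. The recursion~\eqref{eq:recursion} therefore yields
\begin{equation}\label{eq:unnorm}
v_k=\frac\Gamma{\sigma^2}\exp\left(-\frac{x_k^2}2+O\Big(\frac{1+|x_k|^3}\sigma\Big)\right).
\end{equation}
The polar cone has the same values of $\sigma$ and $\Gamma$, so~\eqref{eq:unnorm} also holds for $-c_0\sigma\le x_k\le0$.

Choose a universal $c\le c_0$ so small that the $O$-term in~\eqref{eq:unnorm} has magnitude at most $1+x_k^2/4$ when $|x_k|\le c\sigma$. In that range,
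\[
\big|v_k-\Gamma\sigma^{-2}e^{-x_k^2/2}\big|\lesssim\sigma^{-2}(1+|x_k|^3)\,e^{-x_k^2/4}.
\]
The remaining indices contribute $O(\sigma^{-2})$ to $\sum_kv_k$, by Chebyshev's inequality. They also contribute $O(\sigma^{-2})$ to $\sum_k\Gamma\sigma^{-2}e^{-x_k^2/2}$. Since $\sum_kv_k=1$ and $\sum_ke^{-x_k^2/2}=\sigma\sqrt{2\pi}+O(1)$, we conclude that
\[
\Gamma=\frac{\sigma}{\sqrt{2\pi}}\,\big(1+O(1/\sigma)\big).
\]
This proves~\eqref{eq:local} and~\eqref{eq:tv} for $\sigma\ge\sigma_0$. For $\sigma<\sigma_0$, the bounds~\eqref{eq:tv} are trivial.

Last, approximate a general closed convex cone by polyhedral cones in the same space. The intrinsic volumes converge, and so do $\delta$ and $\sigma$. The estimates pass to the limit after we halve $c$ and double $\sigma_0$. \qed

\section{Gaussian kinematic bounds}\label{sec:kin}

We now derive Theorem~\ref{thm:kin} and Corollary~\ref{cor:thresh}, and then we discuss optimality. The following lemma results from summing~\eqref{eq:local}; the details are in Appendix~\ref{app:tail}.

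\begin{lemma}[Tail functionals]\label{lem:tail}
In the setting of Theorem~\ref{thm:local}, $t_k(C)=\Phi(-x_k)+O(1/\sigma)$ for all $k$. There are universal $c',\sigma_0'>0$ such that, if $\sigma\ge\sigma_0'$ and $1\le x_k\le c'\sigma$, then
\[
t_k(C)=\Phi(-x_k)\exp\big(O((1+x_k^3)/\sigma)\big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:kin}}

The cone $C\times K$ has statistical dimension $d+\sigma z$ and variance $\sigma^2$. For this cone, $x_d=-z$ and $x_{d+1}=-z+1/\sigma$. Fact~\ref{fact:kin} and the first part of Lemma~\ref{lem:tail} give~\eqref{eq:BE}.

For large $\sigma$, the estimate~\eqref{eq:BE} controls the first logarithm in~\eqref{eq:cramer} when $z\ge-1$. When $-c\sigma\le z\le-1$ with $c=c'/2$, use the second part of Lemma~\ref{lem:tail} instead. Here we need the standard fact that changing $z$ by $O(1/\sigma)$ changes $\log\Phi(z)$ by $O((1+|z|)/\sigma)$.

By Facts~\ref{fact:iv} and~\ref{fact:kin}, the number $1-\pi(C,K)$ lies between the tail functionals $t_{d+1}$ and $t_d$ of $(C\times K)^\circ$. That cone has statistical dimension $d-\sigma z$ and variance $\sigma^2$, so the same argument controls the second logarithm. \qed

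\subsection{Proof of Corollary~\ref{cor:thresh}}

Let $M$ be the constant in~\eqref{eq:BE}, put $z_\eta=\Phi^{-1}(\eta)$, and set $M_\eta=M/\varphi(|z_\eta|+1)$. Suppose that $\sigma z\ge\sigma z_\eta+c_\eta$, where $c_\eta\ge M_\eta$. If $\sigma\ge M_\eta$, then
\[
\Phi(z)\ge\Phi(z_\eta+M_\eta/\sigma)\ge\eta+M/\sigma,
\]
so $\pi(C,K)\ge\eta$. If $\sigma<M_\eta$, then Fact~\ref{fact:kin} and Chebyshev's inequality give
\[
1-\pi(C,K)\le M_\eta^2/(c_\eta-M_\eta|z_\eta|)^2\le1-\eta
\]
once $c_\eta$ is large enough. The other implication is symmetric. \qed

\subsection{Discussion}

None of the error terms can be improved in order. Let $K_0\subset\R^2$ be a wedge of angle $\pi/4$. Its intrinsic volumes are $(\frac38,\frac12,\frac18)$, a distribution with mean $\frac34$, variance $\frac7{16}$, and third cumulant $\frac3{32}$. Let $Y_n$ be the sum of $n$ independent copies of $V_{K_0}$. Take $C=K_0^n\times\R_+\subset\R^{2n+1}$, and let $K$ be a subspace of codimension $m$. Facts~\ref{fact:iv} and~\ref{fact:kin} give
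\[
\pi(C,K)=\Prob\{Y_n\ge m\},\qquad\sigma^2=\tfrac7{16}n+\tfrac14,\qquad\sigma z=\tfrac34n+\tfrac12-m .
\]
The Edgeworth expansion for lattice sums~\cite[Sec.~XVI.4]{Feller} shows that
\[
\pi(C,K)=\Phi(z)+\frac{(z^2-1)\varphi(z)}{28\,\sigma}+o(1/\sigma).
\]
Cram\'er's theorem~\cite[Sec.~XVI.7]{Feller} shows that $\log(\pi(C,K)/\Phi(z))\sim|z|^3/(28\sigma)$ when $z\to-\infty$ with $|z|=o(\sigma)$. Furthermore, $\pi(C,K)=0$ for $m=2n+1$, where $|z|\asymp\sigma$. Hence the errors in~\eqref{eq:BE} and~\eqref{eq:cramer} and the range of $z$ are all of the right order. The local versions of these classical theorems~\cite{Feller,Richter}, applied to $K_0^n$, give the same conclusion for Theorem~\ref{thm:local}.

The function of $\theta$ in~\eqref{eq:mgf} is also optimal. Consider a circular cone of angle $\alpha$ in even dimension $d$, and let $\theta>0$. Summing the intrinsic volumes of odd index~\cite[App.~D.1]{ALMT} gives
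\[
\E e^{\theta V_C}\ge\tfrac12\big(1+(e^{2\theta}-1)\sin^2\alpha\big)^{(d-2)/2},
\]
while $\mu\le\delta=d\sin^2\alpha+O(1)$ by~\cite[Prop.~3.4]{ALMT}. As $d\to\infty$ and then $\alpha\to0$, the ratio of the two sides of~\eqref{eq:mgf} tends to one. The polar cones handle $\theta<0$.

\section{Related work}\label{sec:related}

Two lines of research have refined~\cite{ALMT}: concentration inequalities and limit theorems. We review both and then record the sources of our methods.

\subsection{Concentration inequalities}

McCoy \& Tropp~\cite{MT} developed the identities in Fact~\ref{fact:iv} and obtained Bennett inequalities in terms of $\delta$ and $d-\delta$. Their one-sided bounds can be better than Theorem~\ref{thm:bennett} on the lighter tail, when $\mu$ is close to $\min\{\delta,d-\delta\}$. Fern\'andez-Unzueta, Melbourne, and Palafox-Castillo~\cite{FMP} proved a two-sided sub-Gaussian bound with variance proxy $\sigma^2+2\max\{\delta,d-\delta\}$. That bound follows from~\eqref{eq:tail} and Lemma~\ref{lem:var}, because $|V_C-\delta|\le\max\{\delta,d-\delta\}$.

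\subsection{Limit theorems}

Goldstein, Nourdin, and Peccati~\cite{GNP} first showed that the transition has a Gaussian profile. When $\sigma^2\asymp\delta$, their Berry--Esseen bound for $V_C$ has order $(\log\delta)^{-1/2}$, whereas Lemma~\ref{lem:tail} gives $\delta^{-1/2}$. The closest work is the recent paper of Kabluchko~\cite{Kab}. He proves that $V_C$ is asymptotically normal if and only if $\sigma\to\infty$. He deduces a local limit theorem from the log-concavity of intrinsic volumes, which Fu \& Wang~\cite{FW} established. These two limit theorems are stated without a rate. Both follow from~\eqref{eq:tv}, apart from the elementary necessity of $\sigma\to\infty$, and our proof does not use log-concavity. Kabluchko also showed that subtracting the linear part $Ax$ of the projection reveals the scale $\sigma$. Lemma~\ref{lem:proj} builds on that idea.

\subsection{Methods}

The papers~\cite{GNP,Kab} reach $V_C$ through the smooth variable $|\Pi_C(g)|^2$. The flux identity~\eqref{eq:flux} lets us work with $V_C$ directly. It is a conic relative of the fact that Newton tensors are divergence free~\cite{Reilly}. The construction of Stein kernels from the Ornstein--Uhlenbeck semigroup comes from~\cite{Cha,NP}, and~\eqref{eq:recursion} is a lattice form of the density formula in~\cite{NV}. For other routes from Stein identities to moderate deviations and local limits, see~\cite{CFS,BRR}. The supermartingale proof of Theorem~\ref{thm:bennett} is in the tradition of~\cite{Borell}, and Appendix~\ref{app:proj} uses a Gaussian change of variables in the manner of~\cite{Ramer}.

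\appendix

\section{Technical lemmas}

\subsection{Proof of Lemma~\ref{lem:var}}\label{app:var}

Let $a_j$ be the squared $L^2$ norm of the degree-$j$ component in the Hermite expansion of $p$. The components of degree zero and one are $b$ and $Ax$, so $a_0=\mu$ and $a_1=\tr A^2$. We have $\sum_ja_j=\delta=\E\ip gp=\tr A$, and
\[
\sum\nolimits_jj\,a_j=\E|\nabla p|^2\le\E\tr\nabla p=\delta .
\]
Subtracting gives $\sum_{j\ge2}(j-1)a_j\le\mu$. Since $\nabla|p|^2=2p$, we have $\Var|p|^2=\sum_j4a_j/(j+1)$. Fact~\ref{fact:iv} then gives
\[
\sigma^2=2\mu-2\sum_{j\ge2}\frac{j-1}{j+1}\,a_j\in\big[\tfrac43\mu,\,2\mu\big].
\]
Finally, $\E|p(g)-Ag|^2=\delta-a_1=\mu+\sum_{j\ge2}a_j$ lies in $[\mu,2\mu]$, and $a_1\ge\delta^2/d$. \qed

\subsection{Proof of Lemma~\ref{lem:proj}}\label{app:proj}

Put $y(x):=p(x)-Ax=(P(x)-A)x$. The maps $y$ and $x\mapsto A(I-A)x$ are $1$-Lipschitz. By Lemma~\ref{lem:var}, each has mean square at most $\tr(A-A^2)\lesssim\sigma^2$. Apply Fact~\ref{fact:poincare} to their norms, and note that $Aq=A(I-A)x-Ay$. We obtain
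\begin{equation}\label{eq:y}
\|y\|_r+\|Aq\|_r\lesssim\sigma+\sqrt r .
\end{equation}
The function $F:=\ip x{Aq}$ has mean $\E\tr(AQ)=\tr(A-A^2)$. Its gradient is $Aq+QAx=Aq-Qy$. By Fact~\ref{fact:poincare} and~\eqref{eq:y}, $\|F\|_r\lesssim\sigma^2+r$.

The Lipschitz map $x\mapsto x+Aq(x)$ is injective. Indeed, suppose that $x-x'=-Aa$, where $a=q(x)-q(x')$. Firm nonexpansiveness of $q$ gives $|a|^2\le\ip{x-x'}{a}\le0$, so $x=x'$. The Jacobian determinant is $\det(I+QAQ)\ge2^{\tr(AQ)}$, because $1+t\ge2^t$ on $[0,1]$. The change of variables formula for the Gaussian measure yields
\[
\E e^{Y}\le1,\quad\text{where}\quad Y:=(\log2)\tr(AQ)-F-\tfrac12|Aq|^2 .
\]
Thus $\Prob\{Y>t\}\le e^{-t}$, and $\|\max\{Y,0\}\|_r\le r$. It follows that $\|\tr(AQ)\|_r\lesssim\sigma^2+r$. The same argument for $C^\circ$ bounds $\tr((I-A)P)$. Since
\[
|P-A|^2=\tr(AQ)+\tr((I-A)P)-\tr(A-A^2),
\]
we obtain $\|P-A\|_r\lesssim\sigma+\sqrt r$.

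Conditional on $g$, the function $g'\mapsto|(P(g)-A)g'|$ is $1$-Lipschitz with mean at most $|P(g)-A|$. Fact~\ref{fact:poincare} gives $\|(P(g)-A)g'\|_r\lesssim\sigma+\sqrt r$. Combine this bound with~\eqref{eq:y} to finish. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

The first claim follows from~\eqref{eq:tv}, since $\sum_{j\ge k}\varphi(x_j)/\sigma=\Phi(-x_k)+O(1/\sigma)$.

For the second, add an independent uniform variable on $(-\frac12,\frac12)$ to $V_C-\delta$, and divide by $\sigma$. Call the result $W$. Then $t_k=\Prob\{W\ge y\}$ with $y:=x_k-1/(2\sigma)>0$. By~\eqref{eq:local}, there are universal $M,a>0$ with $6Ma\le1$ such that the density of $W$ at each $t\in[0,a\sigma]$ is within a factor $e^{M(1+t^3)/\sigma}$ of $\varphi(t)$.

Let $Y$ be a standard normal variable conditioned on $\{Y\ge y\}$, and put $\zeta:=(Y^2-y^2)/2$. Since $e^{t^2/2}\Phi(-t)$ is decreasing, $\Prob\{\zeta\ge t\}\le e^{-t}$. The variable $Z:=M(Y^3-y^3)/\sigma$ satisfies
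\[
0\le Z\le3MY\zeta/\sigma\le3M\big(y+\sqrt{2\zeta}\big)\zeta/\sigma .
\]
In particular, $Z\le\zeta/2$ on the event $\{Y\le a\sigma\}$. Hence
\[
\E\big[|e^{\pm Z}-1|;\,Y\le a\sigma\big]\le\E\big[Ze^{\zeta/2}\big]\lesssim(1+y)/\sigma .
\]
Theorem~\ref{thm:bennett} and Lemma~\ref{lem:var} show that $\Prob\{W>a\sigma\}+\Phi(-a\sigma)\lesssim e^{-a'\sigma^2}$ for a universal $a'>0$. When $y\le c'\sigma$ and $c'$ is small, this quantity is $O(\Phi(-y)/\sigma)$. Integrating the density of $W$ over $[y,a\sigma]$ and adding the remaining tail, we find that
\[
e^{-M(1+y^3)/\sigma}\Big(1-O\Big(\frac{1+y}\sigma\Big)\Big)\le\frac{t_k}{\Phi(-y)}\le e^{M(1+y^3)/\sigma}\Big(1+O\Big(\frac{1+y}\sigma\Big)\Big).
\]
The $O$-terms are at most $\frac12$ when $c'$ is small and $\sigma_0'$ is large. Finally, replacing $y$ by $x_k$ changes $\log\Phi(-y)$ by $O((1+x_k)/\sigma)$. \qed

\end{document}
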